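\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Partially Fixed-Size Network Coding Is Undecidable\\ for One Source and One Receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a partially fixed-size network, each message and each edge has either a prescribed alphabet size or a common size $k$, and we ask whether a code exists for some $k$. Li proved that this is undecidable, using many receivers with different demands. We prove that it is undecidable when one source sends everything to one receiver and all edges have size $2$, $3$ or $k$. We also find exactly when this happens. The unicast problem is undecidable if and only if we allow two messages of size $k$ and two fixed sizes that are not powers of a common integer. The multicast problem is undecidable if and only if we allow two messages of size $k$ and any one fixed size. The main tool is a gate that merges several receivers into one, by means of a pigeonhole argument on mismatched alphabet sizes.
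\end{abstract}

\section{Introduction}

Unicast and multicast are the best understood cases of network coding \cite{ahlswede,lyc}. When all messages and edges have the same alphabet, one source can deliver its messages to one receiver if and only if the cut-set bound holds, and routing suffices. The same criterion applies, over a large enough alphabet, to several receivers that all want every message, and a code can be found in polynomial time \cite{jaggi}. Prescribing a small alphabet makes multicast harder \cite{lehman,dfz}, but leaves it a finite problem.

For general demands there is no algorithm. Li \cite{li21} proved this for \emph{partially fixed-size networks}, in which some messages and edges have prescribed sizes and the others share a size $k$ that the code designer may choose. His networks have two messages of size $k$, the fixed sizes $2$, $3$ and $5$, and many receivers with different demands. He conjectured that the fixed size $2$ alone is enough. He then proved undecidability without any fixed sizes \cite{li22}, and a closely related result on entropic matroids was obtained independently by K\"uhne and Yashfe \cite{ky}. Later work established undecidability for the almost entropic cone \cite{yashfe} and for unconditional information inequalities \cite{bag1,bag2}.

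Known reductions simplify the demands up to a point. General networks reduce to multiple-unicast networks \cite{dz}, and these reduce to networks with two source--receiver pairs, each carrying many symbols \cite{kamath}. Without fixed sizes one cannot go on to a single pair, or to multicast, since there the cut-set bound decides the problem. Riis \cite{riis} has proved undecidability for the dispersion of term maps, which can be read as a problem with a single receiver. In that model, however, different nodes can be required to use the same function, which is not possible in the networks considered here.

In this paper, we show that partially fixed-size network coding is undecidable with one source and one receiver. No algorithm can tell whether, for some $k$, a message of size $Ck^{2}$ can be sent from one node to another through a given acyclic network with edges of sizes $2$, $3$ and $k$. We also show that multicast is undecidable with only the sizes $2$ and $k$ and a bounded number of receivers. Thus the conjecture of \cite{li21} holds even when all demands are equal. These are special cases of Theorem~\ref{thm:main}, which settles the decidability of both problems for every set of fixed sizes and every number of messages of size $k$.

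As in \cite{li21}, the network is used once and the sizes are exact. It is known that the cut-set bound can then be unattainable if the sizes are not powers of a common integer; see \cite{cfssm,cjyz} for this phenomenon in tensor networks and their classical counterparts. The loss disappears from the rate when we code over many uses. Our result shows that in a single use it can encode the halting problem.

The reduction starts from the periodic tiling problem \cite{gk}. From \cite{li21} we take the idea of forming a torus as the product of two systems of cycles, one for each message of size $k$, and the analogy with digital circuits. The checkers in \cite{li21} rely on receivers that want only some of the messages, so they have to be replaced. We first build a function generator, which is forced to produce prescribed functions by receivers that want everything. We use it to check a tiling stored in a memory array. Finally we merge all receivers through AND gates. For the converse, we show that a single message of size $k$ only allows tree-like constraints, whose consistency is a question of linear programming.

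\subsection*{Notations}

Let $[a..b]$ be the set of integers from $a$ to $b$, and let $[n]=[1..n]$. A \emph{pair} is a set of two elements. A function into $[0..q-1]$ is \emph{balanced} if it takes all $q$ values equally often. A family of functions on a set is \emph{separating} if their values jointly determine the argument. Integers $q,q'\ge2$ are \emph{multiplicatively independent} if $\log q/\log q'$ is irrational.

\section{Problem Formulation}

We use the model of \cite{li21} with the simplest demands. A \emph{multicast network} is a finite directed acyclic graph with a source node $s$ and a nonempty set of other nodes, called receivers. All messages originate at $s$ and are independent and uniform. Each message and each edge has either a \emph{fixed size}, which is an integer at least $2$, or the \emph{default size} $k$. We allow parallel edges, which can be removed by subdivision.

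A code assigns to each edge a signal in an alphabet of the size of that edge. This signal is an arbitrary function of the signals entering the tail of the edge, or of the messages if the tail is $s$. The code is a \emph{solution} if the signals entering each receiver determine all messages. The network is \emph{solvable} if it has a solution for some integer $k\ge1$. A \emph{unicast network} is a multicast network with one receiver.

For $\mathcal{S}\subseteq\{2,3,\ldots\}$ and an integer $d\ge0$, an \emph{$(\mathcal{S},d)$-network} has all its fixed sizes in $\mathcal{S}$ and has at most $d$ default-size messages. We call solvability decidable for a class of networks if some algorithm answers correctly on every network of the class.

\begin{thm}\label{thm:main}
Let $\mathcal{S}\subseteq\{2,3,\ldots\}$ and $d\ge0$.
\begin{enumerate}
\item Solvability of unicast $(\mathcal{S},d)$-networks is undecidable if and only if $d\ge2$ and $\mathcal{S}$ contains two multiplicatively independent integers. In that case it is undecidable for networks with twelve default-size edges.
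\item Solvability of multicast $(\mathcal{S},d)$-networks is undecidable if and only if $d\ge2$ and $\mathcal{S}\ne\emptyset$. In that case it is undecidable for networks whose number of receivers is a constant depending only on $\min\mathcal{S}$.
\end{enumerate}
\end{thm}

Since all messages have the same origin and the same destinations, they amount to a single message. Taking $\mathcal{S}=\{2,3\}$ gives the following.

\begin{cor}
The following problem is undecidable. Given a positive integer $C$ and two nodes of an acyclic network with edges of sizes $2$, $3$ and $k$, decide whether for some $k$ a message of size $Ck^{2}$ can be sent from the first node to the second without error. In particular, the least such $k$, when it exists, has no computable upper bound.
\end{cor}

Section~\ref{sec:gates} proves the undecidable cases of Theorem~\ref{thm:main}, and Section~\ref{sec:dec} proves the decidable ones. We use two published results.

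\emph{Periodic tiling} \cite{gk}. Let $\mathcal{T}$ be a finite nonempty set of tiles with adjacency relations $H_{1},H_{2}\subseteq\mathcal{T}^{2}$. A periodic tiling is a map $\tau:\mathbb{Z}_{k}^{2}\to\mathcal{T}$, for some $k\ge1$, such that for all $i,j$,
\[
(\tau(i,j),\tau(i+1,j))\in H_{1},\qquad(\tau(i,j),\tau(i,j+1))\in H_{2}.
\]
It is undecidable whether a periodic tiling exists. We may assume that $(t,t)\notin H_{1}\cup H_{2}$ for every $t$. To arrange this, replace $\mathcal{T}$ by $\mathcal{T}\times\{0,1\}$ and require neighbors to have different second components, doubling the period if necessary.

\emph{Linear multicast} \cite{lyc,jaggi}. Suppose that each edge carries an integer number of symbols of a finite field whose order is at least the number of receivers. If every cut between the source and a receiver carries at least $h$ symbols, then $h$ symbols can be delivered to all receivers.

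\section{Gates and Checkers}\label{sec:gates}

We describe networks by listing their signals. To say that a signal $S$ of size $m$ is \emph{computed from} $S_{1},\ldots,S_{j}$ means the following. A new node receives each $S_{i}$ on an edge of the size of $S_{i}$. It sends $S$ on an edge of size $m$ to a second new node, which distributes $S$ to wherever it is used. Signals computed from the same list share the first of these nodes. In every code, $S$ is a function of $S_{1},\ldots,S_{j}$, and every such function can be realized. A receiver \emph{observes} a signal if it has an edge of that size from the distributing node.

The source has one outgoing edge for each message, of the same size as the message, ending at a distributing node. In a solution these edges carry an injective, and hence bijective, function of the tuple of messages. Every receiver wants the whole tuple, so we may rename its values and assume that each of these edges carries its own message.

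Fix $q\ge2$ and a tiling instance $(\mathcal{T},H_{1},H_{2})$. In Sections~\ref{sub:gen}--\ref{sub:tile} we construct a multicast $(\{q\},2)$-network that is solvable if and only if there is a periodic tiling. In Sections~\ref{sub:and}--\ref{sub:mux} we reduce its number of receivers. Table~\ref{tab:parts} lists the components.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}
\hline
Component & Purpose & Section\\
\hline\hline
Function generator & Supplies every balanced function of a fixed-size message & \ref{sub:gen}\\
\hline
Memory array & Stores symbols at the cells of a collection of tori & \ref{sub:mem}\\
\hline
Comparator & Checks that stored symbols differ & \ref{sub:mem}\\
\hline
AND gate & Passes on a change only if all its inputs change & \ref{sub:and}--\ref{sub:mux}\\
\hline
\end{tabular}
\smallskip
\caption{The components of the construction.}\label{tab:parts}
\end{table}

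\subsection{Function Generator}\label{sub:gen}

Let $n\ge4$ and $\mathcal{W}=[0..q-1]^{n}$, and let $\mathcal{B}$ be the set of balanced functions $\mathcal{W}\to[0..q-1]$. Let $W\in\mathcal{W}$ be a tuple of $n$ messages of size $q$. A \emph{function generator} for $W$ consists of one signal $G_{f}$ of size $q$, computed from $W$, for each $f\in\mathcal{B}$. We call it \emph{valid} if $(G_{f})_{f\in\mathcal{F}}$ is separating for every separating $\mathcal{F}\subseteq\mathcal{B}$.

The choice $G_{f}=f$ is valid. The next lemma shows that there is no other, up to renaming. Its proof combines a double count, as in the Plotkin bound \cite{plotkin}, with the argument on triangles and stars from Whitney's theorem on line graphs \cite{whitney}.

\begin{lem}\label{lem:gen}
For a valid function generator there is a permutation $\theta$ of $\mathcal{W}$ such that, for all $f\in\mathcal{B}$ and $w,w'\in\mathcal{W}$,
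\[
G_{f}(w)=G_{f}(w')\iff f(\theta(w))=f(\theta(w')).
\]
\end{lem}

\begin{IEEEproof}
For a pair $p\subseteq\mathcal{W}$, let $\mathcal{A}(p)$ be the set of $f\in\mathcal{B}$ that are constant on $p$. Let $\mathcal{A}_{G}(p)$ be the set of $f\in\mathcal{B}$ for which $G_{f}$ is constant on $p$. We first observe that
\begin{equation}\label{eq:tri}
\mathcal{A}(p_{1})\cap\mathcal{A}(p_{2})\subseteq\mathcal{A}(p_{3})\ \Longrightarrow\ p_{3}\in\{p_{1},p_{2}\}\text{ or }p_{1},p_{2},p_{3}\text{ form a triangle}.
\end{equation}
Indeed, if the conclusion fails, the two points of $p_{3}$ lie in different components of the graph with edges $p_{1},p_{2}$. Give the value $0$ to one of these components and the value $1$ to the rest of $p_{1}\cup p_{2}\cup p_{3}$. Each value is used at most $5\le q^{n-1}$ times. So this extends to a balanced function, which is constant on $p_{1}$ and on $p_{2}$ but not on $p_{3}$.

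Every $f\in\mathcal{B}$ is a coordinate of a bijection $\mathcal{W}\to\mathcal{W}$, so it belongs to a separating family of $n$ balanced functions. By validity, $G_{f}$ is also a coordinate of a bijection, and so it is balanced. All balanced functions are constant on the same number of pairs, which gives
\[
\sum_{p}|\mathcal{A}_{G}(p)|=\sum_{p}|\mathcal{A}(p)|.
\]
By validity again, the family $\mathcal{A}_{G}(p)$ is not separating. Hence $\mathcal{A}_{G}(p)\subseteq\mathcal{A}(\phi(p))$ for some pair $\phi(p)$. The sets $\mathcal{A}(p)$ all have the same size by symmetry, so
\begin{equation}\label{eq:phi}
\mathcal{A}_{G}(p)=\mathcal{A}(\phi(p))\qquad\text{for every pair }p.
\end{equation}

A function that is constant on two sides of a triangle is constant on the third. By \eqref{eq:tri} and \eqref{eq:phi}, $\phi$ therefore maps the sides of a triangle either to the sides of a triangle or all to one pair. We rule out the second case. Suppose that the sides of $\{w_{1},w_{2},w_{3}\}$ all map to $p$, and let $w$ be a fourth point. If $\phi(\{w,w_{1}\})\ne p$, then $\phi(\{w,w_{2}\})$ and $\phi(\{w,w_{3}\})$ both equal the third side of the triangle with sides $p$ and $\phi(\{w,w_{1}\})$. The sides of $\{w,w_{2},w_{3}\}$ would then have exactly two images, which is impossible. So every pair containing $w_{1}$ maps to $p$. For $f\notin\mathcal{A}(p)$, the function $G_{f}$ then takes the value $G_{f}(w_{1})$ only once, although it is balanced. This is a contradiction.

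Thus triangles map to triangles. The pairs containing a given point $w$ have distinct and pairwise intersecting images. There are at least four of them, so these images have a common point $\theta(w)$. If $\theta(w)=\theta(w')$ with $w\ne w'$, then all three sides of the image of a triangle $\{w,w',w''\}$ contain this point, which is impossible. So $\theta$ is a permutation and $\phi(\{w,w'\})=\{\theta(w),\theta(w')\}$. The lemma follows from \eqref{eq:phi}.
\end{IEEEproof}

After renaming the values of $W$ by $\theta$, we can treat the signal $G_{f}$ of a valid generator as $f(W)$, since each determines the other.

\subsection{Cycles, Memory Array and Comparators}\label{sub:mem}

The network has two default-size messages $X=(X_{1},X_{2})$ and the fixed-size messages $W\in\mathcal{W}$, with $n$ to be chosen later. Write $W=(U_{1},U_{2},A)$, where $U_{1},U_{2}\in[0..q-1]$ and $A\in[0..q-1]^{n-2}$. We call $A$ the \emph{address}. The signals are:
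\begin{itemize}
\item a function generator for $W$;
\item for $i=1,2$, a default-size signal $Z_{i}$ computed from $X_{i}$ and $U_{i}$;
\item for each tile $t\in\mathcal{T}$, a signal $S_{t}$ of size $q$ computed from $X_{1}$, $X_{2}$ and $A$.
\end{itemize}
Here $U_{1}$, $U_{2}$ and $A$ are supplied by the generator, through the signals $G_{f}$ of the coordinate functions $f$. Let $Z=(Z_{1},Z_{2})$. For each separating $\mathcal{F}\subseteq\mathcal{B}$, add a receiver that observes $Z$ and $(G_{f})_{f\in\mathcal{F}}$.

\begin{lem}\label{lem:cyc}
These receivers can all decode if and only if the generator is valid and $(X,W)\mapsto(Z,W)$ is a bijection.
\end{lem}

\begin{IEEEproof}
Sufficiency is clear. For necessity, let $\mathcal{F}$ consist of the $n$ coordinate functions. The observation of its receiver has an alphabet of size $k^{2}q^{n}$, so it is a bijective function of $(X,W)$. In particular $(G_{f})_{f\in\mathcal{F}}$ takes $q^{n}$ values, and so is a bijective function of $W$. Hence $(X,W)\mapsto(Z,W)$ is a bijection. All values of $W$ occur together with any fixed value of $Z$, so the decoding requirements imply validity.
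\end{IEEEproof}

Assume that these conditions hold, and rename $W$ using Lemma~\ref{lem:gen}. Then
\[
Z_{i}=\pi_{i,U_{i}}(X_{i}),\qquad S_{t}=F_{t}(X,A)
\]
for some permutations $\pi_{i,u}$ and functions $F_{t}$. Call a value $x=(x_{1},x_{2})$ of $X$ a \emph{cell}. We regard $F_{t}(x,a)$ as the symbol stored in layer $t$ of cell $x$ at address $a$. Define permutations of the cells by
\[
\sigma_{0}x=x,\qquad\sigma_{1}x=(\pi_{1,1}^{-1}\pi_{1,0}(x_{1}),\,x_{2}),\qquad\sigma_{2}x=(x_{1},\,\pi_{2,1}^{-1}\pi_{2,0}(x_{2})).
\]
The maps $\sigma_{1}$ and $\sigma_{2}$ commute, and they arrange the cells into tori as in \cite{li21}.

A \emph{comparator} is a receiver specified by a direction $\delta\in\{0,1,2\}$, addresses $a\ne a'$ and a set $J\subseteq\mathcal{T}$. Let $w=(0,0,a)$. Let $w'$ be $(0,0,a')$, $(1,0,a')$ or $(0,1,a')$ for $\delta=0,1,2$ respectively. The comparator observes $Z$, every $G_{f}$ with $f(w)=f(w')$, and $(S_{t})_{t\in J}$.

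\begin{lem}\label{lem:cmp}
Under the conditions of Lemma~\ref{lem:cyc}, the comparator can decode if and only if
\begin{equation}\label{eq:cmp}
\text{for every cell }x\text{ there is }t\in J\text{ with }F_{t}(x,a)\ne F_{t}(\sigma_{\delta}x,a').
\end{equation}
\end{lem}

\begin{IEEEproof}
By \eqref{eq:tri} with $p_{1}=p_{2}=\{w,w'\}$, the observed generator signals distinguish the two points of every pair other than $\{w,w'\}$. So decoding is possible exactly when, for every $z$, the tuple $(S_{t})_{t\in J}$ differs between $(Z,W)=(z,w)$ and $(Z,W)=(z,w')$. If $X=x$ in the first case, then $X=\sigma_{\delta}x$ in the second. As $z$ varies, $x$ ranges over all cells.
\end{IEEEproof}

\subsection{Tiling Checker}\label{sub:tile}

Every condition in this subsection is imposed on all cells $x$. A comparator with $J=\{t\}$ imposes one inequality in layer $t$. We build three further checkers from comparators.

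\emph{Equality.} To impose $F_{t}(x,a)=F_{t}(\sigma_{\delta}x,a')$, take $q-1$ fresh addresses. Require the symbols at these addresses in layer $t$ of $x$ to differ from each other and from both sides of the desired equation. As there are only $q$ symbols, this forces the equation. Conversely, if the equation holds, we fill the fresh addresses with the other $q-1$ symbols.

\emph{Bits.} Reserve addresses $a_{0},\ldots,a_{q-1}$ and $a_{*}$. In every layer, require $F_{t}(x,a_{0}),\ldots,F_{t}(x,a_{q-1})$ to be distinct, and require $F_{t}(x,a_{*})\ne F_{t}(x,a_{i})$ for $i\ge2$. Then $F_{t}(x,a_{*})=F_{t}(x,a_{i})$ for a unique $i\in\{0,1\}$, which we call $\beta_{t}(x)$. Every assignment of these bits can be stored in this way. For $\epsilon\in\{0,1\}$,
\begin{equation}\label{eq:bit}
\beta_{t}(x)=\epsilon\iff F_{t}(x,a_{*})\ne F_{t}(x,a_{1-\epsilon}).
\end{equation}

\emph{Clauses.} Consider a clause $\bigvee_{t\in J}\big(\beta_{t}(\sigma_{\delta_{t}}x)=\epsilon_{t}\big)$ in which each layer occurs at most once. Take two fresh addresses $a,a'$, and for each $t\in J$ impose
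\[
F_{t}(x,a)=F_{t}(\sigma_{\delta_{t}}x,a_{*}),\qquad F_{t}(x,a')=F_{t}(\sigma_{\delta_{t}}x,a_{1-\epsilon_{t}}).
\]
These equalities can always be met by filling the fresh addresses. Now add the comparator with parameters $(0,a,a',J)$. By \eqref{eq:cmp} and \eqref{eq:bit}, it can decode if and only if the clause holds.

We impose the following clauses:
\begin{align}
&\textstyle\bigvee_{t\in\mathcal{T}}\,(\beta_{t}(x)=1),\label{eq:c1}\\
&(\beta_{t}(x)=0)\vee(\beta_{t'}(x)=0)&&\text{for }t\ne t',\label{eq:c2}\\
&\textstyle(\beta_{t}(x)=0)\vee\bigvee_{t':\,(t,t')\in H_{i}}(\beta_{t'}(\sigma_{i}x)=1)&&\text{for }t\in\mathcal{T},\ i\in\{1,2\}.\label{eq:c3}
\end{align}
No layer occurs twice in \eqref{eq:c3}, because $(t,t)\notin H_{i}$. The number of addresses used depends only on $q$ and the tiling instance. Choose $n\ge4$ so that $q^{n-2}$ is at least this number, and call the resulting network $\mathcal{N}$.

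\begin{prop}\label{prop:tile}
The multicast $(\{q\},2)$-network $\mathcal{N}$ is solvable if and only if there is a periodic tiling.
\end{prop}

\begin{IEEEproof}
In a solution, \eqref{eq:c1} and \eqref{eq:c2} give each cell $x$ a unique tile $t=\tau(x)$ with $\beta_{t}(x)=1$. By \eqref{eq:c3}, $(\tau(x),\tau(\sigma_{i}x))\in H_{i}$. For any cell $x$, the map $(i,j)\mapsto\tau(\sigma_{1}^{i}\sigma_{2}^{j}x)$ is then a tiling with period $k!$.

Conversely, let $\tau$ be a tiling of $\mathbb{Z}_{k}^{2}$. Take $G_{f}=f$ and $Z_{i}=X_{i}-U_{i}\bmod k$, so that $\sigma_{i}$ adds $1$ to $x_{i}$ for $i=1,2$. Store $\beta_{t}(x)=1$ exactly when $\tau(x)=t$, fill the auxiliary addresses as described above, and fill the rest arbitrarily. All receivers decode by Lemmas~\ref{lem:cyc} and \ref{lem:cmp}.
\end{IEEEproof}

\subsection{AND Gates and the Merging of Receivers}\label{sub:and}

Call a receiver \emph{standard} if it observes $Z$ and otherwise only fixed-size signals. All receivers of $\mathcal{N}$ are standard. We cannot merge them by pooling their observations, since that would make decoding easier. The merged receiver should be able to tell two message values apart only if every original receiver can.

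For $R\ge2$, an \emph{$R$-input AND gate} is a subnetwork with fixed sizes only. It has inputs $I=(I_{1},\ldots,I_{R})$ of size $q$, a private tuple of messages $N$, and a tuple of outputs $B(I,N)$. We need two properties.
\begin{itemize}
\item \emph{Passing.} The functions in the gate can be chosen so that, when all inputs equal one bit $b\in\{0,1\}$, the output determines $(b,N)$.
\item \emph{Blocking.} Whenever $I$ and $I'$ agree in at least one position, there is a repetition in the list formed by the outputs $B(I,N)$ for all $N$ followed by the outputs $B(I',N)$ for all $N$.
\end{itemize}
Blocking is a property of the functions used in the gate, and we will have to ensure that it holds in every solution. Two such gates are constructed in the next two subsections.

Consider a network whose receivers are all standard. Let its messages be $X$ and a tuple $\tilde{W}$ of fixed-size messages, and fix an injective encoding of $\tilde{W}$ into $L$ bits. To \emph{merge} $R$ receivers with observations $(Z,O_{1}),\ldots,(Z,O_{R})$, we delete them and do the following.
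\begin{enumerate}
\item For $r\in[R]$, add a tuple $D_{r}$ of signals of size $q$ computed from $Z$. Make it long enough to name any function from the alphabet of $O_{r}$ to that of $\tilde{W}$.
\item For $j\in[L]$ and $r\in[R]$, add a signal $I_{j,r}$ of size $q$ computed from $(D_{r},O_{r})$.
\item For $j\in[L]$, add an AND gate with inputs $I_{j,1},\ldots,I_{j,R}$ and its own private messages.
\item Add one receiver that observes $Z$ and the outputs of the $L$ gates. Let every undeleted receiver also observe the new private messages.
\end{enumerate}
The private messages originate at the source and are demanded by every receiver, like all other messages. All receivers of the new network are again standard.

\begin{lem}\label{lem:merge}
A solution of the old network in which $Z$ and the fixed-size messages determine $X$ extends to a solution of the new network with the same property. Conversely, in a solution of the new network in which the $L$ gates are blocking, the old signals form a solution of the old network.
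\end{lem}

\begin{IEEEproof}
Given an old solution, let $D_{r}$ name the map $O_{r}\mapsto\tilde{W}$ that receiver $r$ uses at the current value of $Z$. Then we can make $I_{j,r}$ the $j$-th bit of $\tilde{W}$ for every $r$. By the passing property, the new receiver recovers $\tilde{W}$ and the private messages, and hence $X$. The undeleted receivers clearly still decode.

For the converse, the old signals and the gate inputs depend only on $\omega=(X,\tilde{W})$. Fixing the new private messages shows that each undeleted receiver can decode $\omega$ from its old observation. Suppose that $(Z,O_{r})$ takes the same value at $\omega\ne\omega'$ for some $r\in[R]$. Then, at each gate, the input tuples $I$ and $I'$ produced by $\omega$ and $\omega'$ agree in position $r$. So the list in the blocking property has a repetition.

If $B(I,N)=B(I,N')$ with $N\ne N'$, then the new receiver confuses two message values that differ only in the private messages of this gate. This is impossible, and the same holds for $I'$. So each gate has private values $N,N'$ with $B(I,N)=B(I',N')$. The gates have disjoint private messages, so these choices can be made for all gates at once. The new receiver then has the same observation for an extension of $\omega$ and an extension of $\omega'$, a contradiction.
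\end{IEEEproof}

\subsection{An AND Gate from Two Sizes, and Undecidability of Unicast}\label{sub:two}

The idea is easiest to see for $R=2$ and the sizes $2$ and $3$. Let $N$ have four values, and let $B_{r}$ be a ternary signal computed from $(I_{r},N)$. The gate is passing because $2\cdot4\le3\cdot3$. Now suppose that $I_{1}=I_{1}'$. Two values of $N$ give the same $B_{1}$. Combined with the two input tuples they give four cases, while $B_{2}$ has three values. So the gate is blocking, whichever functions it uses.

\begin{lem}\label{lem:and}
Let $q,q'$ be multiplicatively independent and let $R\ge2$. One can construct an $R$-input AND gate, using only the sizes $q$ and $q'$, that is passing, and is blocking for every choice of its functions.
\end{lem}

\begin{IEEEproof}
Using tuples of signals or messages, we can realize any size in $\Lambda=\{q^{i}(q')^{j}:i,j\ge0\}$. Since $\log q/\log q'$ is irrational, the ratios of elements of $\Lambda$ are dense in $(0,\infty)$. Let $h=(3^{R}-1)/2$. By a search we can find $\nu_{0},\mu_{0},\nu,\mu\in\Lambda$ with
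\begin{equation}\label{eq:sizes}
h-1<\frac{\nu_{0}}{\mu_{0}}\le h,\qquad\frac{\mu}{\nu}\ge3,\qquad\frac{h\nu}{\mu}>\frac{3^{R-1}-1}{2},\qquad\Big(\frac{\mu}{\nu}\Big)^{R-1}<3^{R-1}+1.
\end{equation}
Such numbers exist because the last two inequalities hold at $\mu/\nu=3$, and hence for all ratios close to $3$.

The private messages are $N_{0}$ of size $\nu_{0}$ and $N_{1},\ldots,N_{R}$ of size $\nu$. The output $B_{0}$ has size $\mu_{0}$ and is computed from $N_{0}$. For $r\in[R]$, the output $B_{r}$ has size $\mu$ and is computed from $(I_{r},N_{0},N_{r})$.

\emph{Passing.} Since $\nu_{0}\le\mu_{0}h$, we can encode $N_{0}$ injectively as $(B_{0},j)$ with $j\in[h]$. Since $2h<3^{R}$, we can encode $(b,j)$ injectively as $R$ ternary digits. Let $B_{r}$ consist of the $r$-th digit and $N_{r}$, which is possible since $\mu\ge3\nu$. The outputs determine $b$ and all private messages.

\emph{Blocking.} By symmetry, assume that $I_{1}=I_{1}'$. Then $(B_{0},B_{1})$ is the same function of $(N_{0},N_{1})$ for both input tuples. Some value of $B_{0}$ arises from at least $\lceil\nu_{0}/\mu_{0}\rceil=h$ values of $N_{0}$. Hence, by \eqref{eq:sizes}, some value of $(B_{0},B_{1})$ arises from at least
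\[
\Big\lceil\frac{h\nu}{\mu}\Big\rceil\ge\frac{3^{R-1}+1}{2}
\]
values of $(N_{0},N_{1})$. Combine these with both input tuples and all values of $N_{2},\ldots,N_{R}$. This gives at least $(3^{R-1}+1)\nu^{R-1}>\mu^{R-1}$ entries of the list with the same $(B_{0},B_{1})$. Two of them also have the same $(B_{2},\ldots,B_{R})$.
\end{IEEEproof}

Now let $q,q'\in\mathcal{S}$ be multiplicatively independent, and merge all receivers of $\mathcal{N}$ in one step using this gate. We obtain a unicast $(\{q,q'\},2)$-network. By Lemmas~\ref{lem:cyc} and \ref{lem:merge} and Proposition~\ref{prop:tile}, it is solvable if and only if there is a periodic tiling.

For each $i\in\{1,2\}$, this network has six default-size edges. One carries $X_{i}$ out of the source, and two take it to the node computing $Z_{i}$ and the node computing the signals $S_{t}$. One carries $Z_{i}$ to its distributing node, and two take it to the node computing the signals $D_{r}$ and to the receiver. This proves the undecidability assertions in the first part of Theorem~\ref{thm:main}.

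\subsection{An AND Gate from One Size, and Undecidability of Multicast}\label{sub:mux}

Proposition~\ref{prop:tile} already shows that multicast is undecidable with one fixed size $q$. To bound the number of receivers, we use a two-input gate that acts as a multiplexer.

Its private messages are $N=(N_{1},\ldots,N_{4})\in[0..q-1]^{4}$, and it contains a function generator for $N$. Define balanced functions $f_{1},f_{2}$ by
\[
(f_{1}(N),f_{2}(N))=\begin{cases}(N_{1},N_{2})&\text{if }N_{3}=0,\\(N_{2},N_{1})&\text{otherwise.}\end{cases}
\]
For $r=1,2$, a signal $B_{r}$ of size $q$ is computed from $I_{r}$ and the generator signals for $f_{r}$ and $N_{3}$. The outputs are $B_{1}$, $B_{2}$ and the generator signals for $N_{2},N_{3},N_{4}$.

For passing, take $G_{f}=f$. The node that receives $N_{1}$ forwards it, and the other node forwards its input bit.

The gate is blocking whenever its generator is valid. To see this, rename $N$ by Lemma~\ref{lem:gen}. If $I_{2}=I_{2}'$, fix $N_{2}=N_{3}=N_{4}=0$. The two input tuples and the $q$ values of $N_{1}$ give $2q$ entries of the list that agree in every output except possibly $B_{1}$. Two of them must coincide. If $I_{1}=I_{1}'$, use $N_{3}=1$ and $B_{2}$ instead.

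Starting from $\mathcal{N}$, merge receivers two at a time with this gate until one is left. Then add one \emph{test receiver} for each separating family $\mathcal{F}$ of balanced functions on $[0..q-1]^{4}$. It observes $X$, $W$, and the signals $(G_{f})_{f\in\mathcal{F}}$ of the generator of every gate. These generators depend on disjoint sets of messages, so the test receivers can all decode if and only if all these generators are valid.

If $\mathcal{N}$ is solvable, then so is the final network, by Lemmas~\ref{lem:cyc} and \ref{lem:merge} with $G_{f}=f$ in every gate. Conversely, in a solution of the final network every gate is blocking. Applying Lemma~\ref{lem:merge} to the merges in reverse order gives a solution of $\mathcal{N}$. The number of receivers in the final network depends only on $q$. Taking $q=\min\mathcal{S}$ proves the undecidability assertions in the second part of Theorem~\ref{thm:main}.

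\section{The Decidable Cases}\label{sec:dec}

Let $C$ be the product of the fixed message sizes. For a given $k$, solvability can be tested by trying all codes. We also use the cut-set bound: in a solution, if a set of nodes contains $s$ and omits some receiver, then the signals leaving the set determine the messages.

\subsection{Powers of a Common Integer}

If no two fixed sizes of a network are multiplicatively independent, their vectors of prime exponents are proportional. They are then all powers of one integer $q\ge2$, which we can compute.

\begin{prop}\label{prop:pow}
Solvability is decidable for multicast networks with at most two receivers whose fixed sizes are all powers of one integer $q$.
\end{prop}

\begin{IEEEproof}
Let $d$ be the number of default-size messages. Each cut gives a necessary condition of the form $q^{i}k^{j}\ge Ck^{d}$. Beyond a computable value of $k$, such a condition either always holds or always fails. If some condition eventually fails, only finitely many $k$ have to be tested.

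Otherwise, let $k$ be a large power of $q$. Every edge and message is then a tuple of $q$-ary symbols, and all cut-set bounds hold. Write $q$ as a product of primes, with repetitions. Apply the linear multicast theorem over the field of each prime factor, which has at least two elements. The product of these codes is a solution.
\end{IEEEproof}

\subsection{At Most One Default-Size Message}

\begin{prop}\label{prop:one}
Solvability is decidable for multicast networks with at most one default-size message, with arbitrary fixed sizes and any number of receivers.
\end{prop}

If there is no default-size message, it suffices to test $k=C$, since no signal takes more than $C$ values. The decidability of this case was noted in \cite{li21}. We therefore assume that the messages have $Ck$ values in total.

Call a path \emph{wide} if all its edges have the default size. If some receiver cannot be reached from $s$ by a wide path, there is a cut consisting of fixed-size edges. This bounds $k$, and we are done. So assume that every receiver can be reached by a wide path.

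\subsubsection{Critical edges}

Add a formal edge $e_{0}$ that enters $s$ and carries all messages, and regard every wide path from $s$ as starting with $e_{0}$. An edge $e$ \emph{dominates} an edge or receiver $y$ that is reachable by such a path if every such path to $y$ contains $e$. Call $e$ \emph{critical} if it dominates some receiver. The dominators of a given edge are linearly ordered by domination. So the critical edges are the vertices of a tree $\mathcal{C}$ with root $e_{0}$, in which domination is the ancestor relation.

The \emph{relaxed network} is obtained by giving unlimited size to every noncritical default-size edge.

\begin{lem}\label{lem:relax}
The network is solvable if and only if the relaxed network is solvable.
\end{lem}

\begin{IEEEproof}
One direction is clear. For the other, take a relaxed solution with default size $k_{0}$. Each of its signals takes at most $Ck_{0}$ values. Let $p$ be a prime that is at least $C$ and at least the number of receivers, and put $k=k_{0}p^{2}$. We have to deliver two more symbols of $\mathbb{F}_{p}$.

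Give each critical edge room for two such symbols, and each other default-size edge room for one. Every cut between $s$ and a receiver contains a default-size edge, and if it contains only one, that edge is critical. So linear multicast delivers both symbols. Run this code alongside the relaxed solution. A critical edge other than $e_{0}$ needs at most $k_{0}p^{2}=k$ values, and a noncritical default-size edge needs at most $Ck_{0}p\le k$.
\end{IEEEproof}

We may assume that unlimited edges forward everything known at their tails. Then only the critical and the fixed-size edges matter, and we call them \emph{essential}. For an essential edge $y\ne e_{0}$, let $\mathrm{In}(y)$ be the set of essential edges whose heads lead to the tail of $y$ by a possibly empty path of unlimited edges. For a receiver $v$, define $\mathrm{In}(v)$ in the same way, using paths to $v$. Call a set $P$ of essential edges \emph{admissible} if
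\begin{itemize}
\item $e_{0}\notin P$;
\item $\mathrm{In}(y)\subseteq P$ implies $y\in P$, for each essential edge $y\ne e_{0}$;
\item $\mathrm{In}(v)\not\subseteq P$, for each receiver $v$.
\end{itemize}
A relaxed solution is the same as a set $\Omega$ of $Ck$ points, with a function on $\Omega$ of the permitted size for each essential edge, such that any two distinct points agree on an admissible set of edges.

The \emph{color} of a point is the tuple of its fixed-size signals. It lies in a finite set $\Gamma$ that does not depend on $k$. For $K\subseteq\mathcal{C}$ and $\gamma,\gamma'\in\Gamma$, call $(K,\gamma,\gamma')$ admissible if $K$, together with the fixed-size edges on which $\gamma$ and $\gamma'$ agree, is admissible.

If $y$ is a receiver or a critical edge other than $e_{0}$, then $\mathrm{In}(y)$ contains the last critical edge before $y$ on any wide path from $s$ to $y$. In particular $\mathrm{In}(y)\cap\mathcal{C}\ne\emptyset$, and so $(\emptyset,\gamma,\gamma)$ is always admissible.

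\begin{lem}\label{lem:comp}
If $(K,\gamma,\gamma')$ is admissible, and $K'$ is empty or a connected component of $K$ in the tree $\mathcal{C}$, then $(K',\gamma,\gamma')$ is admissible.
\end{lem}

\begin{IEEEproof}
Only the condition for a critical edge $e\ne e_{0}$ can be lost when $K$ shrinks. Let $e^{*}$ be the lowest common ancestor of the nonempty set $Q=\mathrm{In}(e)\cap\mathcal{C}$. Every wide path from $s$ to $e$ first passes through a member of $Q$, so $e^{*}$ is a proper ancestor of $e$. On the other hand, a wide path from $s$ to a member of $Q$ extends to $e$ with no critical edge in between. So the parent of $e$ dominates every member of $Q$. It follows that $e^{*}$ is the parent of $e$.

Suppose that $\mathrm{In}(e)$ lies in the set given by $(K',\gamma,\gamma')$. Then $e\in K$ by hypothesis. The connected set $K'$ contains $Q$, and hence contains $e^{*}$. Since $e$ is adjacent to $e^{*}$, we get $e\in K'$.
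\end{IEEEproof}

\subsubsection{A linear system}

We now count local patterns and glue them together along the tree, in the manner of the theory of finite graph covers \cite{leighton,gross}.

A \emph{pattern at $e\in\mathcal{C}$} is a nonempty set $\Delta\subseteq\Gamma$ with a label $K_{\gamma\gamma'}\subseteq\mathcal{C}$ on each pair $\{\gamma,\gamma'\}\subseteq\Delta$, subject to two conditions.
\begin{itemize}
\item Each $K_{\gamma\gamma'}$ is connected and contains $e$, and $(K_{\gamma\gamma'},\gamma,\gamma')$ is admissible.
\item For each neighbor $e'$ of $e$ in $\mathcal{C}$, the relation ``$\gamma=\gamma'$ or $e'\in K_{\gamma\gamma'}$'' is an equivalence relation on $\Delta$.
\end{itemize}
The classes of this relation, together with the labels of their pairs, are the \emph{$e'$-blocks} of the pattern. There are finitely many patterns. A pattern at $e_{0}$ has only one color, since no admissible set contains $e_{0}$.

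Call $\Gamma_{0}\subseteq\Gamma$ \emph{consistent} if $(\emptyset,\gamma,\gamma')$ is admissible for all $\gamma,\gamma'\in\Gamma_{0}$. For such a set, consider the following system. Its unknowns are $k$ and, for each $e\in\mathcal{C}$, a nonnegative multiplicity for each pattern at $e$ with colors in $\Gamma_{0}$. Counting with these multiplicities, we require:
\begin{itemize}
\item there are exactly $Ck$ patterns at $e_{0}$, and at most $k$ at each other vertex of $\mathcal{C}$;
\item for adjacent $e,e'$, each labelled set of colors occurs equally often as an $e'$-block at $e$ and as an $e$-block at $e'$.
\end{itemize}

\begin{lem}\label{lem:lp}
The relaxed network is solvable if and only if, for some consistent $\Gamma_{0}$, this system has an integer solution with $k\ge1$.
\end{lem}

\begin{IEEEproof}
Take a relaxed solution, and let $\Gamma_{0}$ be the set of colors that occur. It is consistent by Lemma~\ref{lem:comp}.

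Distinct points that agree on a critical edge $e$ have distinct colors. Indeed, $e\ne e_{0}$, and we can apply the cut-set bound to the nodes reachable from $s$ by wide paths avoiding $e$. This set omits a receiver, and every edge leaving it is $e$ or has a fixed size.

So each class of points with the same signal on $e$ can be identified with its set of colors. Label each pair in the class by the component containing $e$ of the set of critical edges on which the two points agree. For a neighbor $e'$ of $e$, the label contains $e'$ exactly when the points agree on $e'$. Together with Lemma~\ref{lem:comp}, this shows that the class is a pattern at $e$. For adjacent $e,e'$, the blocks on both sides are the classes of points that agree on both edges, and they have the same labels. The numbers of classes with each pattern therefore solve the system.

Conversely, take an integer solution, and at each $e$ make the indicated number of copies of each pattern. For adjacent $e,e'$, match the $e'$-blocks of the copies at $e$ bijectively with identical $e$-blocks of the copies at $e'$. Call two matched blocks a \emph{link}, and call a copy together with one of its colors a \emph{slot}. The links give a color-preserving bijection between the slots at $e$ and those at $e'$. Since $\mathcal{C}$ is a tree, these bijections partition the slots into $Ck$ \emph{threads}. Each thread has one color, one slot at each vertex of $\mathcal{C}$, and one link between any two adjacent vertices.

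Two threads may separate and then meet again, which could violate admissibility. We prevent this by passing to a cover. Let $\mathcal{L}$ be the vector space over $\mathbb{F}_{2}$ with the links as a basis. For a thread $\omega$, let $\ell_{e}(\omega)$ be the sum of its links along the path from $e_{0}$ to $e$ in $\mathcal{C}$. Let $\Omega$ consist of all $(\omega,g)$, with $\omega$ a thread and $g\in\mathcal{L}$. Give $(\omega,g)$ the color of $\omega$, and let its signal on $e\in\mathcal{C}$ be
\[
\big(\text{the copy at }e\text{ visited by }\omega,\ \ g+\ell_{e}(\omega)\big).
\]
Then $|\Omega|=Ck|\mathcal{L}|$, and each critical edge other than $e_{0}$ carries at most $k|\mathcal{L}|$ values.

It remains to check admissibility for distinct points $(\omega,g)$ and $(\omega',g')$, with colors $\gamma$ and $\gamma'$. If they agree on no critical edge, it follows from the consistency of $\Gamma_{0}$. Suppose that they agree on $e\in\mathcal{C}$. Then $\omega\ne\omega'$, and the two threads occupy different slots of one copy at $e$. Let $K$ be the label of $\{\gamma,\gamma'\}$ in that copy. We claim that $K$ is exactly the set of critical edges on which the two points agree.

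For $e'\in\mathcal{C}$, the vector $\ell_{e}(\omega)+\ell_{e'}(\omega)$ is the sum of the links of $\omega$ along the path from $e$ to $e'$. Since the links form a basis, the two points agree on $e'$ if and only if their threads use the same links along this whole path. Follow the path from $e$. As long as the threads have used the same links, they are in a common copy, and their label there is $K$ because matched blocks are identical. They use the same next link if and only if the next vertex lies in $K$. As $K$ is connected and contains $e$, the claim follows. Finally, $(K,\gamma,\gamma')$ is admissible by the definition of a pattern. We have obtained a relaxed solution with default size $k|\mathcal{L}|$.
\end{IEEEproof}

The system is linear and homogeneous with integer coefficients. So it has an integer solution with $k\ge1$ if and only if it has a rational solution with $k=1$, which can be decided by linear programming. There are finitely many choices of $\Gamma_{0}$, so Lemmas~\ref{lem:relax} and \ref{lem:lp} prove Proposition~\ref{prop:one}.

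We can now finish the proof of Theorem~\ref{thm:main}. Proposition~\ref{prop:one} covers $d\le1$ in both parts. Proposition~\ref{prop:pow} covers unicast when $\mathcal{S}$ has no two multiplicatively independent elements. If $\mathcal{S}=\emptyset$, then $k=1$ solves every network. These are all the cases not shown to be undecidable in Section~\ref{sec:gates}.

\section{Future Work}

For one fixed size $q$, we have not determined how many receivers are needed. Proposition~\ref{prop:pow} shows that two are not enough, while Section~\ref{sub:mux} gives a very large constant.

\begin{question}
What is the least $R$ for which solvability of multicast networks with $R$ receivers and sizes $2$ and $k$ is undecidable?
\end{question}

Our unicast networks have a bounded number of default-size edges, but their fixed-size part grows with the set of tiles. It may be possible to encode the tiles in the sizes instead.

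\begin{question}
Is there one graph, with one source and one receiver, for which solvability is undecidable when the input consists only of the fixed sizes?
\end{question}

\end{document}
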